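\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{{\bf 1}}
\newcommand{\m}{{\bf m}}
\newcommand{\rb}{{\bf r}}
\newcommand{\s}{{\bf s}}
\newcommand{\ma}{{\m\cdot{\bf a}}}
\newcommand{\dd}{\partial}
\newcommand{\Ab}{\overline A}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Symmetric powers of vertex algebras and the associated varieties of finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite extensions of simple conformal vertex algebras are constructed for which the morphism of associated varieties is not dominant. This disproves a conjecture of Arakawa, van Ekeren and Moreau in the generality in which it is stated. The algebras are not strongly finitely generated.
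\end{abstract}

\section{Introduction}

Every vertex algebra $V$ has a commutative quotient
\begin{equation}
R_V=V/C_2(V),\qquad C_2(V)=\operatorname{span}\{u_{-2}v \mid u,v\in V\},
\end{equation}
introduced by Zhu \cite{Zh}. Its maximal spectrum $X_V$ is the associated variety of $V$ \cite{A}. An inclusion $V\subset W$ induces a morphism
\begin{equation}
\pi: X_W\rightarrow X_V .
\end{equation}
The image of $\pi$ may be small, because a vector of $V$ can lie in $C_2(W)$ without lying in $C_2(V)$. For instance, the variety of a positive definite lattice vertex algebra is a point, while that of its Heisenberg subalgebra is a vector space. In this example $W$ is a sum of infinitely many irreducible $V$-modules.

Arakawa, van Ekeren and Moreau call $W$ a {\sl finite extension} of a conformal subalgebra $V$ if it is a finite direct sum of irreducible $V$-modules. Their study of collapsing levels of $W$-algebras led them to conjecture that $\pi$ is dominant for every finite extension of vertex algebras (\cite{AEM}, Conjecture 1.3). The conjecture is repeated in \cite{AAC}, Conjecture 2.

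We show that it is false. The counterexamples come from a construction which attaches to a simple conformal vertex algebra $A\neq\C\one$ and a complex number $t\neq 0,1,2,\ldots$ a simple conformal vertex algebra $S^t(A)$. One should think of $S^t(A)$ as the symmetric orbifold of $t$ copies of $A$. Separating one copy from the others gives a conformal embedding
\begin{equation}\label{intro1}
V=S^t(A)\ \subset\ W=A\otimes S^{t-1}(A).
\end{equation}
We prove in Theorem \ref{main} that $W=V\oplus M$ with $M$ irreducible, however large $A$ may be. We also prove that
\begin{equation}\label{intro2}
X_W\cong X_A\times X_V
\end{equation}
and that $\pi$ is the second projection. If $A$ is the vertex algebra of a hyperbolic lattice, then $X_A$ is empty and $X_V$ is not. This is our first counterexample (Theorem \ref{empty}). In it $W$ is $C_2$-cofinite and $V$ is not.

The weights in that example are unbounded below, and one might hope to save the conjecture by excluding negative weights or empty varieties. Our second counterexample (Theorem \ref{positive}) shows that this does not help. For every $N\geq 1$ we obtain a finite extension of simple conformal vertex algebras with non-negative integer weights, again with two summands. Both varieties are non-empty, and the image of $\pi$ lies in one fibre of a surjective morphism $X_V\to\C^N$. To get it we multiply the fields in \eqref{intro1} by the commuting vertex operators of an isotropic lattice.

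We should be precise about the scope of these results. The conjecture is stated in \cite{AEM} without any hypothesis of finite generation, and our examples satisfy the definitions given there. However, they are not strongly finitely generated, so $X_V$ is infinite dimensional, and the two counterexamples have infinite dimensional weight spaces. We do not decide the conjecture for vertex operator algebras of CFT type, nor for strongly finitely generated algebras such as the $W$-algebras of \cite{AEM}. For algebras of CFT type, \eqref{intro2} does show that $\pi$ can have fibres of any dimension.

In the second section we describe the points of an associated variety as linear forms and record a density property of irreducible modules. The third section contains the vertex algebras we need, together with their points. In the fourth section we decompose the extension \eqref{intro1}. The density property turns this into a computation with the Lie algebra of all linear operators on $A$. The final section treats non-negative weights.

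We end with some remarks on earlier work. The finite extensions $W^G\subset W$, with $G$ a finite group and $W$ simple, positively graded and strongly finitely generated, are studied by Riesen \cite{R}. Associated varieties of ordinary modules over quasi-lisse algebras are studied by Villarreal \cite{V}. Our examples lie outside both classes. The algebra $S^t(A)$ is a model for the enveloping vertex algebra \cite{K,P} of the Lie conformal algebra underlying $A$, with its central element set equal to $t$. The simplicity properties of that Lie conformal algebra were found by D'Andrea \cite{DA}. Treating the number of copies as a complex parameter is Deligne's idea \cite{De}, and Deligne categories were applied to vertex algebras by Zeng \cite{Ze}. For an integer number of copies, the decomposition of \eqref{intro1} corresponds to a case of the duality of \cite{DLM,DM}. The half lattice algebra of the last section, and the device of multiplying the fields of another algebra by its vertex operators, appear in the work of Berman, Billig and Szmigielski \cite{BBS}; see also \cite{BDT}. Our references for the general theory are \cite{FLM,K,LL}.

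\section{Associated varieties}

All vertex algebras and modules in this paper are complex vector spaces of at most countable dimension. We write $Y(u,z)=\sum_{n}u_nz^{-n-1}$, and we denote the vacuum by $\one$ and the translation operator by $T$. We let $\Z_+=\{0,1,2,\ldots\}$.

As in \cite{AEM}, a vertex algebra is {\sl conformal} if it has a vector $\omega$ whose modes $L(n)=\omega_{n+1}$ satisfy the Virasoro relations, with $L(-1)=T$ and $L(0)$ semisimple. The eigenvalues of $L(0)$ are the weights. The algebra is of {\sl CFT type} if its weights lie in $\Z_+$, its weight spaces are finite dimensional, and the space of weight zero is $\C\one$. We call $V$ {\sl simple} if it is irreducible as a module over itself. For conformal $V$ this means that $V$ has no non-zero proper ideals.

\begin{definition}
A conformal vertex algebra $W$ is a finite extension of a vertex subalgebra $V$ if $V$ contains the conformal vector of $W$, and $W$ is a finite direct sum of irreducible $V$-modules.
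\end{definition}

The product in $R_V$ is induced by $u_{-1}v$, and $C_2(V)$ contains $u_{-n}v$ for all $n\geq2$. A field of countable dimension over $\C$ equals $\C$, so the points of $X_V$ are the homomorphisms $R_V\to\C$. We regard them as the linear forms $p$ on $V$ such that $p(\one)=1$ and
\begin{equation}\label{point}
p(u_{-n}v)=\delta_{n,1}\,p(u)p(v),\qquad n\geq 1,\quad u,v\in V.
\end{equation}
The morphism $\pi$ is then restriction of linear forms. It is dominant if its image is Zariski dense. The standard isomorphism $R_{U\otimes V}\cong R_U\otimes R_V$ shows that the points of $X_{U\otimes V}$ are the forms $p\otimes q$ with $p\in X_U$ and $q\in X_V$.

Recall that a set $G$ {\sl strongly generates} $V$ if $V$ is spanned by the vectors $g^1_{-n_1}\cdots g^k_{-n_k}\one$ with $g^i\in G$ and $n_i\geq1$. The following lemma reduces \eqref{point} to generators.

\begin{lemma}\label{gen}
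Let $G$ strongly generate $V$, and let $p$ be a linear form with $p(\one)=1$. If \eqref{point} holds for all $u\in G$, $v\in V$ and $n\geq1$, then $p\in X_V$.
\end{lemma}

{\sl Proof.} The vectors $u$ satisfying \eqref{point} for all $v$ and $n$ form a subspace $Q$ containing $\one$. Let $g\in G$, $u\in Q$ and $k,n\geq1$. The Jacobi identity gives
\begin{equation}
(g_{-k}u)_{-n}v=\sum_{j\geq0}(-1)^j\binom{-k}{j}
\left(g_{-k-j}u_{-n+j}v-(-1)^k u_{-k-n-j}g_jv\right).
\end{equation}
The form $p$ kills the second term of each summand, since $k+n+j\geq2$. It kills the first term unless $k=1$ and $j=0$. Hence
\begin{equation*}
p((g_{-k}u)_{-n}v)=\delta_{k,1}\delta_{n,1}\,p(g)p(u)p(v)=\delta_{n,1}\,p(g_{-k}u)p(v).
\end{equation*}
Thus $g_{-k}u\in Q$, and so $Q=V$.

\medskip

By a {\sl charge grading} of $V$ we mean a decomposition $V=\oplus_{\m\in\Z^N}V^\m$ such that $\one\in V^0$ and $u_nV^\rb\subset V^{\m+\rb}$ for $u\in V^\m$. If $V$ is conformal we also require $\omega\in V^0$. Charge graded modules are defined in the same way. The next lemma collects some known facts.

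\begin{lemma}\label{dense}
Let $P$ be an irreducible $V$-module.

(1) For any $\varphi\in\End(P)$ and any finite dimensional subspace $F\subset P$, some finite linear combination of the operators $u_n$, $u\in V$, $n\in\Z$, agrees with $\varphi$ on $F$.

(2) If $P'$ is an irreducible $V'$-module, then $P\otimes P'$ is an irreducible $V\otimes V'$-module.

(3) If $V$ and $P$ are charge graded and $P^0\neq0$, then $P^0$ is an irreducible $V^0$-module.
\end{lemma}

{\sl Proof.} In any $V$-module, the submodule generated by a vector $w$ is
\begin{equation}\label{span}
\operatorname{span}\{u_nw \mid u\in V,\ n\in\Z\}
\end{equation}
(\cite{LL}, Proposition 4.5.6; see also \cite{DM}). Since $P$ has countable dimension, Schur's Lemma gives $\End_V(P)=\C$. Let $w_1,\ldots,w_r$ be a basis of $F$. By the Jacobson density theorem, $w=(w_1,\ldots,w_r)$ generates the module $P^{\oplus r}$. So $(\varphi w_1,\ldots,\varphi w_r)$ lies in \eqref{span}, which proves (1).

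For (2), write a non-zero vector of a submodule as $\sum_i w_i\otimes w_i'$, with the $w_i$ linearly independent and $w_1'\neq0$. By (1) the submodule contains $P\otimes w_1'$, and therefore all of $P\otimes P'$.

For (3), take $0\neq w\in P^0$. The space \eqref{span} equals $P$, and its component of charge zero is spanned by the vectors $u_nw$ with $u\in V^0$.

\section{Vertex algebras}

We will construct vertex algebras with the existence theorem (\cite{K}, Theorem 4.5), which we use in the following form.

\begin{theorem}\label{exist}
Let $U$ be a vector space with a vector $\one$ and an operator $T$ such that $T\one=0$. Let $u^i(z)$ be pairwise local fields on $U$ with $[T,u^i(z)]=\frac{d}{dz}u^i(z)$ and $u^i(z)\one\in U[[z]]$. Suppose that the vectors $u^i_{-1}\one$ are linearly independent, and that the vectors $u^{i_1}_{-n_1}\cdots u^{i_k}_{-n_k}\one$, $n_j\geq1$, span $U$. Then $U$ has a unique vertex algebra structure with vacuum $\one$ and $Y(u^i_{-1}\one,z)=u^i(z)$. Its translation operator is $T$.
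\end{theorem}

\begin{center}{\sl Twisting by a charge}\end{center}

Let $V$ be charge graded and let $\s\in\C^N$. Denote by $J_\s$ the operator which acts on $V^\m$ as the scalar $\s\cdot\m$. For $u\in V^\m$ put
\begin{equation}\label{twist}
Y^\s(u,z)=e^{(\s\cdot\m)z}\,Y(u,z).
\end{equation}
These fields are pairwise local, and $Y^\s(u,z)\one\in u+zV[[z]]$. Moreover, $(T+J_\s)\one=0$ and
\begin{equation}
[T+J_\s,Y^\s(u,z)]=\frac{d}{dz}Y^\s(u,z).
\end{equation}
So \eqref{twist} defines a new vertex algebra structure on the same space, with translation operator $T+J_\s$. We denote it by $V[\s]$. We will not need a conformal structure on $V[\s]$.

\begin{center}{\sl Lattice vertex algebras}\end{center}

Let $H$ have a basis $a_1,\ldots,a_N,b_1,\ldots,b_N$ and the symmetric form
\begin{equation}
(a_i,a_j)=(b_i,b_j)=0,\qquad (a_i,b_j)=\delta_{i,j}.
\end{equation}
Let $S_H$ be the polynomial algebra in the variables $a_i(-n),b_i(-n)$, $n\geq1$. For a countable additive subgroup $\Gamma$ of the isotropic space $\sum_i\C a_i$, put
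\begin{equation}
\Pi(\Gamma)=S_H\otimes\C[\Gamma].
\end{equation}
The operators $h(n)$, $h\in H$, act on this space in the usual way, with $[h(n),h'(k)]=n(h,h')\delta_{n+k,0}$ and $h(0)e^\alpha=(h,\alpha)e^\alpha$. We take the fields $h(z)=\sum_n h(n)z^{-n-1}$ and
\begin{equation}\label{vo}
Y(e^\alpha,z)=\exp\Big(\sum_{n\geq1}\frac{\alpha(-n)}{n}z^n\Big)
\exp\Big(-\sum_{n\geq1}\frac{\alpha(n)}{n}z^{-n}\Big)e^\alpha,\qquad\alpha\in\Gamma.
\end{equation}

For $\Gamma=\sum_i\Z a_i$ this gives the half lattice algebra of \cite{BBS,BDT}. We denote that algebra simply by $\Pi$. It has the charge grading $\Pi^\m=S_H\otimes e^{\ma}$, where $\ma=\sum_i m_ia_i$.

We also need groups $\Gamma$ which are not discrete, and these cause no difficulty. The fields \eqref{vo} commute with each other because $\Gamma$ is isotropic, and
\begin{equation*}
[h(n),Y(e^\alpha,z)]=(h,\alpha)z^nY(e^\alpha,z).
\end{equation*}
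Let $T$ be the derivation of the commutative algebra $S_H\otimes\C[\Gamma]$ with $Th(-n)=nh(-n-1)$ and $Te^\alpha=\alpha(-1)e^\alpha$. Since $\alpha(0)=0$ for $\alpha\in\Gamma$, all our fields are translation covariant, and Theorem \ref{exist} applies. The vector $\omega=\sum_ia_i(-1)b_i(-1)\one$ is conformal of central charge $2N$. Each $e^\alpha$ has weight zero, so all weights lie in $\Z_+$.

The algebra $\Pi(\Gamma)$ is simple. Indeed, the spaces $S_H\otimes e^\alpha$ are irreducible under the $h(n)$ and are distinguished by the eigenvalues of the $b_i(0)$. So a non-zero submodule contains some $e^{-\alpha}$. It then contains $\one$, because
\begin{equation}\label{inverse}
Y(e^\alpha,z)e^{-\alpha}=\one+z\,\alpha(-1)\one+O(z^2).
\end{equation}

\begin{lemma}\label{psi}
(1) The variety $X_{\Pi(\Gamma)}$ is not empty.

(2) For every $\s\in\C^N$ there is a point $\psi_\s\in X_{\Pi[-\s]}$ with $\psi_\s(a_i(-1)\one)=s_i$ for all $i$.
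\end{lemma}

{\sl Proof.} We begin with (2). Let $\psi_\s$ be the homomorphism from the commutative algebra $S_H\otimes\C[\Gamma]$ to $\C$ which sends $a_i(-1)$ to $s_i$, all other variables of $S_H$ to $0$, and every $e^\alpha$ to $1$. The vectors $h(-1)\one$ have charge zero, so twisting does not change their modes. Together with the vectors $e^\ma$ they strongly generate $\Pi[-\s]$.

Condition \eqref{point} is clear for $u=h(-1)\one$. For $u=e^\ma$, the form $\psi_\s$ turns the first exponential in \eqref{vo} into $e^{(\s\cdot\m)z}$, which cancels the twisting factor. The second exponential involves only non-positive powers of $z$ and has constant term $1$. Therefore
\begin{equation*}
\psi_\s\big(Y^{-\s}(e^\ma,z)v\big)\in\psi_\s(v)+z^{-1}\C[z^{-1}].
\end{equation*}
This is \eqref{point} for $u=e^\ma$, and Lemma \ref{gen} gives (2). With $\s=0$ the same argument works for every $\Gamma$, which gives (1).

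\begin{center}{\sl Symmetric powers}\end{center}

Let $A$ be any non-zero vertex algebra. Choose a complement $\Ab$ to $\C\one$ in $A$. If $A$ has a weight grading or a charge grading, we take $\Ab$ homogeneous. Let $e_1,e_2,\ldots$ be a basis of $\Ab$ and let $e_0=\one$. When $e_0$ is used as a polynomial variable we denote it by $x$. For $t\in\C$ put
\begin{equation}
S^t(A)=\bigoplus_{k\geq0}x^{t-k}\operatorname{Sym}^k(\Ab).
\end{equation}
Thus $S^t(A)$ consists of the expressions which are homogeneous of total degree $t$ and polynomial in $e_1,e_2,\ldots$. We call $k$ the {\sl order} of the corresponding summand.

Write $\dd_i=\dd/\dd e_i$. For $\varphi\in\End(A)$ consider the operator
\begin{equation}\label{D}
D_\varphi=\sum_{i\geq0}\varphi(e_i)\,\dd_i
\end{equation}
on $S^t(A)$. We have
\begin{equation}\label{lie}
[D_\varphi,D_{\varphi'}]=D_{[\varphi,\varphi']},\qquad D_{\rm Id}=t\,{\rm Id}.
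\end{equation}
Each $f\in S^t(A)$ involves finitely many variables. So $D_\varphi f$ depends only on the restriction of $\varphi$ to a finite dimensional subspace of $A$ determined by $f$. We refer to this property as {\sl continuity}.

\begin{lemma}\label{power}
Let $t\notin\Z_+$. Then $S^t(A)$ is a vertex algebra with vacuum $x^t$. It is strongly generated by the vectors $\hat u=t\,x^{t-1}u$, $u\in A$, and
\begin{equation}\label{fields}
Y(\hat u,z)=\sum_{n\in\Z}D_{u_n}z^{-n-1}.
\end{equation}
If $\omega$ is a conformal vector of $A$ of central charge $c$, then $\hat\omega$ is a conformal vector of $S^t(A)$ of central charge $tc$.
\end{lemma}

{\sl Proof.} By continuity the series \eqref{fields} are fields. By \eqref{lie} they inherit locality from $A$, as well as translation covariance with respect to $D_T$. Since $D_\varphi x^t=t\,x^{t-1}\varphi(\one)$, we get $D_Tx^t=0$, $D_{u_n}x^t=0$ for $n\geq0$, and $D_{u_{-1}}x^t=\hat u$.

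For $u\in\Ab$ we have $D_{u_{-1}}=u\,\dd_0+\sum_{i\geq1}(u_{-1}e_i)\dd_i$, and the last sum does not raise the order. Hence for $1\leq i_1\leq\cdots\leq i_k$,
\begin{equation}\label{pbw}
D_{(e_{i_1})_{-1}}\cdots D_{(e_{i_k})_{-1}}x^t
\equiv t(t-1)\cdots(t-k+1)\,x^{t-k}e_{i_1}\cdots e_{i_k}
\end{equation}
modulo terms of order less than $k$. As $t\notin\Z_+$, the vectors on the left form a basis of $S^t(A)$. Now Theorem \ref{exist} applies.

By \eqref{lie} the operators $D_{L(n)}$ satisfy the Virasoro relations with central charge $tc$. Also $D_{L(-1)}=D_T$, and $D_{L(0)}$ multiplies a monomial in homogeneous vectors of $\Ab$ by the sum of their weights. This completes the proof.

\medskip

The description of $D_{L(0)}$ shows that if $A$ has weights in $\Z_+$, or is of CFT type, then the same is true of $S^t(A)$. Next we find the associated variety.

\begin{lemma}\label{variety}
Let $t\notin\Z_+$. The formula $\lambda(u)=p(\hat u)$ identifies $X_{S^t(A)}$ with
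\begin{equation}
\Lambda_t(A)=\{\lambda\in A^* \mid \lambda(TA)=0,\ \lambda(\one)=t\}.
\end{equation}
In particular, $X_{S^t(A)}$ is non-empty whenever $\one\notin TA$.
\end{lemma}

{\sl Proof.} We have $\widehat{Tu}=T\hat u$ and $\hat\one=t\,x^t$, so a point $p$ gives an element $\lambda\in\Lambda_t(A)$. By strong generation $\lambda$ determines $p$.

Conversely, let $\lambda\in\Lambda_t(A)$. The map $u\mapsto u_{-1}$ identifies $A$ with a subspace $\mathfrak n$ of $\End(A)$. For $n\geq1$ we have $u_{-n-1}=\frac1{n!}(T^nu)_{-1}$, and so
\begin{equation}
[u_{-1},v_{-1}]=\sum_{j\geq0}(-1)^j(u_jv)_{-2-j}\ \in\ (TA)_{-1}.
\end{equation}
Thus $\mathfrak n$ is a Lie algebra and $u_{-1}\mapsto\lambda(u)$ is a character of it. By \eqref{pbw} and the Poincar\'e--Birkhoff--Witt theorem, the action on $x^t$ gives an isomorphism of $\mathfrak n$-modules
\begin{equation}
U(\mathfrak n)/(\one_{-1}-t)\cong S^t(A).
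\end{equation}
Since $\lambda(\one)=t$, the character descends to a linear form $p$ on $S^t(A)$ with $p(x^t)=1$ and $p(D_{u_{-1}}f)=\lambda(u)p(f)$. In particular $p(\hat u)=\lambda(u)$. Since $\lambda(TA)=0$, we also have $p(D_{u_{-n}}f)=0$ for $n\geq2$. By Lemma \ref{gen}, $p$ is a point.

\medskip

Finally, a charge grading of $A$ induces one of $S^t(A)$, in which $x$ has charge zero. For $t\notin\Z_+$ and $\s\in\C^N$ we then have
\begin{equation}\label{commute}
S^t(A)[\s]=S^t(A[\s]).
\end{equation}
Indeed, the two sides have the same underlying space and the same vacuum. By continuity, the vertex operator of $\hat u$, $u\in A^\m$, equals $e^{(\s\cdot\m)z}\sum_nD_{u_n}z^{-n-1}$ on both sides. These vectors strongly generate the right hand side, so \eqref{commute} follows from the uniqueness in Theorem \ref{exist}.

\section{Finite extensions}

Let $A\neq\C\one$ be a simple conformal vertex algebra and let $t\notin\Z_+$. Then $t-1\notin\Z_+$ as well, and we have the conformal vertex algebras
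\begin{equation}
V=S^t(A),\qquad W=A\otimes S^{t-1}(A).
\end{equation}
Polarization and multiplication give linear maps
\begin{align}
\iota:V\rightarrow W,\qquad &\iota(f)=\frac1t\sum_{i\geq0}e_i\otimes\dd_if,\\
\mu:W\rightarrow V,\qquad &\mu(u\otimes f)=uf.
\end{align}
We put $M=\ker\mu$.

\begin{theorem}\label{main}
(1) The map $\iota$ is an embedding of vertex algebras which preserves the conformal vector.

(2) Both $V$ and $W$ are simple, $W=\iota(V)\oplus M$, and $M$ is an irreducible $V$-module. In particular, $W$ is a finite extension of $V$.

(3) There is an identification $X_W\cong X_A\times X_V$ under which $\pi$ is the second projection.
\end{theorem}

{\sl Proof.} The Lie algebra $\End(A)$ acts on $V$ by $D_\varphi$ and on $W$ by $\varphi\otimes1+1\otimes D_\varphi$. The map $\mu$ commutes with these actions by the Leibniz rule. So does $\iota$, because
\begin{equation*}
\sum_ie_i\otimes\dd_iD_\varphi f=\sum_ie_i\otimes D_\varphi\dd_if+\sum_j\varphi(e_j)\otimes\dd_jf.
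\end{equation*}
Euler's identity gives $\mu\iota={\rm Id}$. Hence $\iota$ is injective and $W=\iota(V)\oplus M$ as an $\End(A)$-module.

The vector $\iota(x^t)=\one\otimes x^{t-1}$ is the vacuum of $W$. Applying $u_{-1}\in\End(A)$ to it, we get
\begin{equation}\label{iota}
\iota(\hat u)=u\otimes x^{t-1}+\one\otimes\hat u,
\end{equation}
where the last $\hat u$ is formed in $S^{t-1}(A)$. The $n$-th mode of \eqref{iota} is $u_n\otimes1+1\otimes D_{u_n}$, which is the action of $u_n\in\End(A)$ on $W$. Therefore $\iota(\hat u_nf)=\iota(\hat u)_n\iota(f)$. Since the vectors $\hat u$ generate $V$, the map $\iota$ is a homomorphism. Taking $u=\omega$ in \eqref{iota} finishes the proof of (1).

\medskip

We turn to (2). Our first claim is that the $V$-submodules of $W$ are exactly its $\End(A)$-submodules. A subspace is a $V$-submodule if and only if it is stable under the modes of the generators \eqref{iota}, that is, under all the elements $u_n\in\End(A)$. Suppose it is, and take a vector $w$ in it and any $\varphi\in\End(A)$. By continuity, the action of $\varphi$ on $w$ depends only on the restriction of $\varphi$ to a finite dimensional subspace of $A$. Since $A$ is simple, Lemma \ref{dense}(1) lets us replace $\varphi$ on this subspace by a linear combination of modes $u_n$. So the subspace is stable under $\varphi$, and the claim follows.

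For $j\geq1$ let $\varphi_j\in\End(A)$ send $e_j$ to $e_0$ and all other basis vectors to zero. It acts on $V$ as $x\dd_j$. Given $0\neq f\in V$, choose a monomial of maximal order in $f$. The corresponding product of the operators $x\dd_j$ takes $f$ to a non-zero multiple of $x^t$. Thus $V$ is simple. The same holds for $S^{t-1}(A)$, and then $W$ is simple by Lemma \ref{dense}(2).

It remains to show that $M$ is irreducible under $\End(A)$. A vector $\sum_{i\geq0}e_i\otimes f_i$ lies in $M$ if and only if $f_0=-x^{-1}\sum_{i\geq1}e_if_i$. So $M$ is identified with the non-zero space $\Ab\otimes\operatorname{Sym}(\Ab)$ by means of the vectors
\begin{equation}
w(u,g)=u\otimes x^{t-1-k}g-e_0\otimes x^{t-2-k}ug,\qquad u\in\Ab,\quad g\in\operatorname{Sym}^k(\Ab).
\end{equation}
To compute an action on $M$ it is enough to follow the components in $\Ab\otimes S^{t-1}(A)$. For $v\in\Ab$ let $\rho_v\in\End(A)$ send $e_0$ to $v$ and $\Ab$ to zero. Let $\sigma$ be any operator on $\Ab$, extended by $\sigma(e_0)=0$. We obtain
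\begin{align}
\varphi_j\,w(u,g)&=w(u,\dd_jg),\label{down}\\
\sigma\,w(u,1)&=w(\sigma u,1),\label{level}\\
\rho_v\,w(u,g)&=(t-1-k)\,w(u,vg)-w(v,ug).\label{up}
\end{align}

Let $M'\subset M$ be a non-zero submodule. By \eqref{down} it contains $w(u,1)$ for some $u\neq0$, and by \eqref{level} for all $u\in\Ab$. From \eqref{up} we get, for $g\in\operatorname{Sym}^k(\Ab)$,
\begin{equation}
(t-1-k)\,\rho_v\,w(u,g)+\rho_u\,w(v,g)=(t-k)(t-k-2)\,w(u,vg).
\end{equation}
The coefficient on the right is non-zero because $t\notin\Z_+$. By induction on $k$, the submodule $M'$ contains every $w(u,g)$. This proves (2).

\medskip

By Lemma \ref{variety} we have $X_V=\Lambda_t(A)$ and $X_W=X_A\times\Lambda_{t-1}(A)$. Formula \eqref{iota} shows that
\begin{equation}
\pi(q,\lambda)=q+\lambda.
\end{equation}
Every $q\in X_A$ satisfies $q(TA)=0$ and $q(\one)=1$. Hence $(q,\lambda)\mapsto(q,q+\lambda)$ maps $X_W$ onto $X_A\times\Lambda_t(A)$, with inverse $(q,\lambda')\mapsto(q,\lambda'-q)$. This proves (3) and completes the proof of the theorem.

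\medskip

For example, let $A$ be the Heisenberg vertex operator algebra of rank $d$. Then $V\subset W$ is a finite extension of simple vertex operator algebras of CFT type, and every fibre of $\pi$ is $X_A=\C^d$. A hyperbolic lattice gives the opposite behaviour.

\begin{theorem}\label{empty}
Let $A$ be the vertex algebra of the even lattice $\Z a\oplus\Z b$ with $(a,a)=(b,b)=0$ and $(a,b)=1$, and let $t\notin\Z_+$. Then the finite extension $V\subset W$ of Theorem \ref{main} has $R_W=0$, while $X_V$ is an infinite dimensional affine space. In particular, $\pi$ is not dominant.
\end{theorem}

{\sl Proof.} The algebra $A$ is conformal, and it is the direct sum of the pairwise non-isomorphic irreducible Heisenberg modules $S_H\otimes e^\alpha$, $\alpha\in\Z a\oplus\Z b$. By the definition of its vertex operators \cite{FLM},
\begin{equation}\label{lat}
Y(e^\alpha,z)e^{-\alpha}=\pm z^{-(\alpha,\alpha)}\big(\one+O(z)\big).
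\end{equation}
As for $\Pi(\Gamma)$, it follows that $A$ is simple. So Theorem \ref{main} applies.

For $\alpha=a-b$ we have $(\alpha,\alpha)=-2$, and \eqref{lat} gives $\one=\pm(e^\alpha)_{-3}e^{-\alpha}\in C_2(A)$. Hence $R_A=0$ and $R_W=0$.

On the other hand, $T$ preserves each $S_H\otimes e^\alpha$ and raises the weight, and $e^\alpha$ has the lowest weight in this space. So the vectors $e^\alpha$, among them $\one$, are linearly independent modulo $TA$. Therefore $X_V=\Lambda_t(A)$ is non-empty and infinite dimensional.

\section{Finite extensions with non-negative weights}

To remove the negative weights we look for an algebra $A$ which has points, but loses them when it is twisted. The half lattice algebra $\Pi$ will then turn the twisting parameters $s_1,\ldots,s_N$ into functions on the associated variety.

Fix $N\geq1$ and $t\notin\Z_+$. Choose complex numbers $\theta_1,\ldots,\theta_N$ such that $1,\theta_1,\ldots,\theta_N$ are linearly independent over $\Q$. Take one more hyperbolic plane, with basis $a_0,b_0$, and use it to form
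\begin{equation}
A=\Pi(\Gamma),\qquad \Gamma=(\Z+\Z\theta_1+\cdots+\Z\theta_N)\,a_0.
\end{equation}
This is a simple conformal vertex algebra with weights in $\Z_+$. We assign the charge $\m\in\Z^N$ to the Heisenberg module generated by $e^\alpha$, where $\alpha=(k+\sum_im_i\theta_i)a_0$ and $k\in\Z$.

Let $V$, $W$ and $M$ be obtained from $A$ as in the previous section, and identify $V$ with $\iota(V)$. All three are charge graded, since $\iota$ and $\mu$ preserve charges. For a charge graded space $U$ put
\begin{equation}
U^\sharp=\bigoplus_{\m\in\Z^N}U^\m\otimes\Pi^\m\ \subset\ U\otimes\Pi.
\end{equation}
The space $V^\sharp$ contains the vectors
\begin{equation}
y_i=x^t\otimes a_i(-1)\one,\qquad 1\leq i\leq N.
\end{equation}
We can now state our second counterexample.

\begin{theorem}\label{positive}
(1) $V^\sharp\subset W^\sharp$ are simple conformal vertex algebras with the same conformal vector and with weights in $\Z_+$. Moreover, $W^\sharp=V^\sharp\oplus M^\sharp$, and $M^\sharp$ is an irreducible $V^\sharp$-module.

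(2) The morphism $y:X_{V^\sharp}\to\C^N$, $y(p)=(p(y_1),\ldots,p(y_N))$, is surjective.

(3) The variety $X_{W^\sharp}$ is not empty, and $\pi(X_{W^\sharp})\subset y^{-1}(0)$.

Thus $W^\sharp$ is a finite extension of $V^\sharp$, and $\pi:X_{W^\sharp}\to X_{V^\sharp}$ is not dominant.
\end{theorem}

{\sl Proof.} Give $U^\m\otimes\Pi^\rb$ the charge $\m-\rb$. Then $U^\sharp$ is the component of charge zero in $U\otimes\Pi$. So $V^\sharp$ and $W^\sharp$ are vertex subalgebras of $W\otimes\Pi$ which contain its conformal vector, and their weights lie in $\Z_+$.

By Theorem \ref{main} and Lemma \ref{dense}(2), the algebras $V\otimes\Pi$ and $W\otimes\Pi$ are simple, and $M\otimes\Pi$ is an irreducible $V\otimes\Pi$-module. Also $M^\sharp\neq0$, because $M\neq0$ and every $\Pi^\m$ is non-zero. Now (1) follows from Lemma \ref{dense}(3) and the decomposition $W=V\oplus M$.

\medskip

To prove (2), fix $\s\in\C^N$. We first show that $V[\s]$ has a point. By \eqref{commute} we have $V[\s]=S^t(A[\s])$. According to Lemma \ref{variety}, it is enough to check that
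\begin{equation}
\one\notin(T+J_\s)A.
\end{equation}
Suppose that $(T+J_\s)u=\one$. The component $u^0$ of $u$ of charge zero then satisfies $Tu^0=\one$. This is impossible, since $A$ has no vectors of weight $-1$. So there is a point $\chi\in X_{V[\s]}$.

Let $\psi_\s$ be the point given by Lemma \ref{psi}(2). Then $\chi\otimes\psi_\s$ is a point of the variety of $V[\s]\otimes\Pi[-\s]$. For $u\in V^\m$ and $v\in\Pi^\m$ the two twisting factors cancel:
\begin{equation}
Y^\s(u,z)\otimes Y^{-\s}(v,z)=Y(u,z)\otimes Y(v,z).
\end{equation}
Hence $V^\sharp$, with its original structure, is a vertex subalgebra of $V[\s]\otimes\Pi[-\s]$. The restriction of $\chi\otimes\psi_\s$ is a point $p\in X_{V^\sharp}$ with $p(y_i)=s_i$ for all $i$. This proves (2).

\medskip

Each of the algebras $A$, $S^{t-1}(A)$ and $\Pi$ has a point, by Lemmas \ref{psi}(1) and \ref{variety}. The tensor product of these points restricts to a point of $X_{W^\sharp}$.

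Finally, $A^\sharp$ is a vertex subalgebra of $W^\sharp$ by means of $u\otimes v\mapsto(u\otimes x^{t-1})\otimes v$. Under this embedding $\one\otimes a_i(-1)\one$ goes to $y_i$. The vectors $e^{\pm a_0}\otimes\one$ and $e^{\pm\theta_ia_0}\otimes e^{\pm a_i}$, with matching signs, belong to $A^\sharp$. Taking the coefficient of $z$ in \eqref{inverse}, we find
\begin{align}
(e^{a_0}\otimes\one)_{-2}(e^{-a_0}\otimes\one)&=a_0(-1)\one\otimes\one,\label{rel1}\\
(e^{\theta_ia_0}\otimes e^{a_i})_{-2}(e^{-\theta_ia_0}\otimes e^{-a_i})
&=\theta_i\,a_0(-1)\one\otimes\one+\one\otimes a_i(-1)\one.\label{rel2}
\end{align}
Subtracting $\theta_i$ times \eqref{rel1} from \eqref{rel2} gives $y_i\in C_2(W^\sharp)$. So every point of $X_{W^\sharp}$ vanishes on $y_1,\ldots,y_N$, which proves (3).

By (2), the set $y^{-1}(0)$ is a proper closed subset of $X_{V^\sharp}$. Hence $\pi$ is not dominant, and the theorem is proved.

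\medskip

The conclusion is the same if one works with schemes in place of maximal spectra. By (2) the classes of $y_1,\ldots,y_N$ are algebraically independent in $R_{V^\sharp}$, and we have just seen that all of them lie in the kernel of $R_{V^\sharp}\to R_{W^\sharp}$.

\begin{thebibliography}{AAC}

\bibitem[AAC]{AAC} D. Adamovi\'c, T. Arakawa, T. Creutzig, A. R. Linshaw, A. Moreau, P. M\"oseneder Frajria, P. Papi, {\sl $W$-algebras as conformal extensions of affine VOAs}, arXiv:2508.18889.

\bibitem[A]{A} T. Arakawa, {\sl A remark on the $C_2$-cofiniteness condition on vertex algebras}, Math. Z. {\bf 270} (2012), 559--575.

\bibitem[AEM]{AEM} T. Arakawa, J. van Ekeren, A. Moreau, {\sl Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras}, Forum Math. Sigma {\bf 12} (2024), arXiv:2102.13462.

\bibitem[BBS]{BBS} S. Berman, Y. Billig, J. Szmigielski, {\sl Vertex operator algebras and the representation theory of toroidal algebras}, Contemp. Math. {\bf 297} (2002), 1--26.

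\bibitem[BDT]{BDT} S. Berman, C. Dong, S. Tan, {\sl Representations of a class of lattice type vertex algebras}, J. Pure Appl. Algebra {\bf 176} (2002), 27--47.

\bibitem[DA]{DA} A. D'Andrea, {\sl A remark on simplicity of vertex algebras and Lie conformal algebras}, arXiv:math/0609359.

\bibitem[De]{De} P. Deligne, {\sl La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

\bibitem[DLM]{DLM} C. Dong, H. Li, G. Mason, {\sl Compact automorphism groups of vertex operator algebras}, Internat. Math. Res. Notices (1996), 913--921.

\bibitem[DM]{DM} C. Dong, G. Mason, {\sl On quantum Galois theory}, Duke Math. J. {\bf 86} (1997), 305--321.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky, A. Meurman, {\sl Vertex operator algebras and the Monster}, Academic Press, Boston, 1988.

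\bibitem[K]{K} V. Kac, {\sl Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., Providence, 1998.

\bibitem[LL]{LL} J. Lepowsky, H. Li, {\sl Introduction to vertex operator algebras and their representations}, Birkh\"auser, Boston, 2004.

\bibitem[P]{P} M. Primc, {\sl Vertex algebras generated by Lie algebras}, J. Pure Appl. Algebra {\bf 135} (1999), 253--293.

\bibitem[R]{R} A. Riesen, {\sl Associated varieties of finite-group orbifolds}, arXiv:2611.03611.

\bibitem[V]{V} J. Villarreal, {\sl Associated varieties of ordinary modules over quasi-lisse vertex algebras}, arXiv:2511.02209.

\bibitem[Ze]{Ze} K. Zeng, {\sl Large $N$ vertex algebras via Deligne category}, arXiv:2503.03004.

\bibitem[Zh]{Zh} Y. Zhu, {\sl Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
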